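# Higher symmetries of invariant systems on Hermitian symmetric spaces and rings of differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levasseur and Stafford proved that the algebra of symmetries of a power of the Laplacian is both a ring of differential operators and a primitive factor of $U(\mathfrak{so}(n+2))$. We extend this to every scalar invariant system on every irreducible Hermitian symmetric space, including all powers of the determinant, the Pfaffian and the Freudenthal cubic. We also find the symmetries of each order and all ideals of these algebras.

For systems on vector bundles, we determine exactly when the symmetries of each order form a finite dimensional space. We then show that the enveloping algebra gives all symmetries of all irreducible systems without gauge freedom if and only if the space has rank at most two. It gives all symmetries of every conformally invariant operator between irreducible bundles whose symbol is generically injective.

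## 1. Introduction

This paper concerns systems of differential equations that are invariant under a simple Lie algebra, and asks when that Lie algebra generates all their higher symmetries.

Let $A=\mathbb C[x_1,\dots,x_n]$, where $x_i=\partial/\partial z_i$, and let $\Theta$ be a matrix over $A$ with $d$ columns. A $d\times d$ matrix $P$ of differential operators with polynomial coefficients is a *symmetry* of $\Theta$ if $\Theta P=P'\Theta$ for some $P'$. It is *trivial* if $P=P''\Theta$ for some $P''$. Symmetries modulo trivial ones form an algebra $\mathscr S(\Theta)$. Write $M_\Theta$ for the quotient of $A^d$ by the rows of $\Theta$. Then $\mathscr S(\Theta)$ is opposite to the ring $\mathcal D(M_\Theta)$ of differential operators on $M_\Theta$ (Lemma 3.3).

The symmetries of the Laplacian $\Box$ were found by Eastwood [Ea], and those of its powers in [EL, GS, Mi]. Levasseur and Stafford [LS, Theorems 1.1 and 1.3] proved that
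$$U(\mathfrak{so}(n+2))/J_r\ \cong\ \mathcal D(A/\Box^rA)\ \cong\ \mathscr S(\Box^r)$$
for a primitive ideal $J_r$. They also showed that this ring is a maximal order of Goldie rank $r$.

We replace $\mathfrak{so}(n+2)$ by any simple Lie algebra $\mathfrak g=\mathfrak r^-\oplus\mathfrak m\oplus\mathfrak r^+$ with a parabolic subalgebra $\mathfrak p=\mathfrak m\oplus\mathfrak r^+$ whose nilradical $\mathfrak r^+\neq0$ is abelian. Let $\ell$ be the rank of the corresponding Hermitian symmetric space. The algebra $A=S(\mathfrak r^-)$ is a sum of simple $\mathfrak m$-modules $P_{\mathbf m}$, indexed by partitions $\mathbf m=(m_1\ge\dots\ge m_\ell\ge0)$. Set
$$I_{j,r}=\bigoplus_{m_j\ge r}P_{\mathbf m},\qquad R_{j,r}=A/I_{j,r}\qquad(1\le j\le\ell,\ r\ge1).$$
The $I_{j,r}$ are exactly the non-zero proper ideals that define $\mathfrak g$-invariant systems on densities (Proposition 5.1). Among them are the ideals generated by a power of the Laplacian, of a generic or symmetric determinant, of a Pfaffian, or of the cubic on $\mathbb C^{27}$. The constant $a$ and the roots $\gamma_i$ in the next statement are recalled in Section 2.

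**Theorem 1.1** (see Theorem 6.1 and Corollary 6.4). *Let $R=R_{j,r}$ and $J_{j,r}=\operatorname{ann}_{U(\mathfrak g)}R$.*

1. *The ideal $J_{j,r}$ is primitive and*
$$U(\mathfrak g)/J_{j,r}\ \cong\ \mathcal D(R)\ \cong\ \mathscr S(I_{j,r}).$$
*This ring is a noetherian maximal order. Its Goldie rank is the length of $R$ at its generic point.*
2. *The symmetries of order at most $s$ form the $\mathfrak g$-module $\bigoplus E_{\mathbf m}$, summed over $m_j<r$ and $|\mathbf m|\le s$. Here $E_{\mathbf m}$ is the finite dimensional simple module with extreme weight $\sum m_i\gamma_i$.*
3. *The proper non-zero factor modules of $R$ are the $R_{i,r'}$ for which $i<j$ and $r'=r-(j-i)a/2$ is a positive integer. The ideals of $\mathcal D(R)$ form a chain, and its proper non-zero factor rings are the corresponding rings $\mathcal D(R_{i,r'})$.*

**Remark 1.2.** (1) The theorem of [LS] is the case $\mathfrak r^+=\mathbb C^n$, $\mathfrak g=\mathfrak{so}(n+2)$, $j=2$. Its authors ask about the significance of the finite dimensional factor that occurs for $n$ even and $r\ge n/2$. Part 3 places that factor in a chain of invariant systems supported on smaller and smaller orbits. For the $p\times p$ determinant, for example, $\mathscr S(\det^r)$ is a factor of $U(\mathfrak{sl}(2p))$ of Goldie rank $r$, with exactly $\min(p,r)-1$ non-zero proper ideals.

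(2) For $r=1$ the isomorphism $U(\mathfrak g)/J_{j,1}\cong\mathcal D(R_{j,1})$ is due to Levasseur, Smith and Stafford [LSS, LS0] and Joseph [J2, J3]. When $R_{j,r}$ is a simple module one can appeal to Joseph's surjectivity theorem [J2], as explained at the end of [LS, §7]. For the generic determinant with $p,r\ge2$, however, the module $A/(\det^r)$ is never simple.

We now drop the assumption that the system is scalar. An invariant operator between homogeneous bundles has constant coefficients on the big cell, and $M_\Theta$ is the cokernel of a map of generalised Verma modules. We therefore call $\Theta$ *invariant* if $M_\Theta$ underlies an object of the parabolic category $\mathcal O^{\mathfrak p}$.

The $A$-module $M_\Theta$ is torsion exactly when the symbol of $\Theta$ is generically injective, that is, when the system has no gauge freedom. A module is *unmixed* if it has a single associated prime. Let $\mathcal L(M,M)$ denote the algebra of linear endomorphisms of $M$ on which $\operatorname{ad}\mathfrak g$ acts locally finitely.

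**Theorem 1.3** (see Theorem 4.1). *For an invariant system with $M=M_\Theta\ne0$, the following are equivalent:*

- *(i) the symmetries of each order form a finite dimensional space;*
- *(ii) $M$ is torsion and unmixed;*
- *(iii) $\mathcal D(M)=\mathcal L(M,M)$.*

*In this case $\mathscr S(\Theta)$ is prime, noetherian and finite over $U(\mathfrak g)$. Allowing smooth coefficients on a connected open set gives no further symmetries.*

For rigid simple modules, (iii) is Joseph's theorem [J2].

The natural hope is that $U(\mathfrak g)\to\mathcal D(M)$ is onto for every simple torsion module $M$. We decide when this is so. As in [LS], $M$ is *quasi-simple* if its socle $Z$ is simple and $\operatorname{GKdim}M/Z<\operatorname{GKdim}M$.

**Theorem 1.4** (see Theorems 7.1 and 7.2).

1. *Let $\ell\le2$ and $0\ne M\in\mathcal O^{\mathfrak p}$. Then $U(\mathfrak g)\to\mathcal D(M)$ is onto if and only if $M$ is torsion and quasi-simple.*
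2. *Whenever $\ell\ge3$, there is a simple torsion module $M\in\mathcal O^{\mathfrak p}$ for which it is not onto.*

Conformal geometry has $\ell=2$, and there we obtain a second extension of [LS].

**Theorem 1.5** (see Section 8). *Let $\Theta$ be a conformally invariant operator of positive order on flat $n$-space, $n\ge3$, between bundles associated to simple $\mathfrak{so}(n,\mathbb C)$-modules. If its symbol is generically injective, then $\mathscr S(\Theta)$ is a primitive factor ring of $U(\mathfrak{so}(n+2))$ and a maximal order.*

Gover and Šilhan [GS, Theorem 4.2] construct symmetries for arbitrary conformally invariant operators. The completeness results known to us concern particular equations, such as the Dirac and massless field equations in dimension four [Ni, PA].

The main idea is as follows. Symmetries of bounded order are themselves the solutions of a constant coefficient system. If they form an infinite dimensional space, that system has an exponential solution. Such a solution translates an associated variety of $M$ into the support of $M$, and a proper orbit closure in $\mathfrak r^+$ is stable under no non-zero translation. This proves Theorem 1.3 without using the case $r=1$. An argument from [LS, §5] then gives the isomorphism in Theorem 1.1.

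## 2. Notation

This section collects the standard facts that we need. Write $U=U(\mathfrak g)$, let $G$ be the adjoint group, and let $K\subset G$ be the connected subgroup with Lie algebra $\mathfrak m$. Fix a Borel subalgebra in $\mathfrak p$ and a Cartan subalgebra of it in $\mathfrak m$. Let $\alpha_1$ be the simple root of $\mathfrak r^+$, and let $\varpi$ be its fundamental weight, regarded as a character of $\mathfrak p$. Define $g$ by $\operatorname{tr}(\operatorname{ad}h|\mathfrak r^+)=g\varpi(h)$ for $h\in\mathfrak m$.

| $\mathfrak g$ | $\mathfrak r^+$ | $\ell$ | $a$ | $g$ |
|---|---|---|---|---|
| $\mathfrak{so}(n+2)$, $n\ge3$ | $\mathbb C^n$ | $2$ | $n-2$ | $n$ |
| $\mathfrak{sl}(p+q)$, $p\le q$ | $p\times q$ matrices | $p$ | $2$ | $p+q$ |
| $\mathfrak{sp}(2p)$ | symmetric matrices | $p$ | $1$ | $p+1$ |
| $\mathfrak{so}(2p)$ | alternating matrices | $\lfloor p/2\rfloor$ | $4$ | $2p-2$ |
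| $E_6$ | $\mathbb C^{16}$ | $2$ | $6$ | $12$ |
| $E_7$ | $\mathbb C^{27}$ | $3$ | $8$ | $18$ |

In every case $g>(\ell-1)a$. We identify $A=S(\mathfrak r^-)$ with $\mathbb C[\mathfrak r^+]$.

**(2.1)** The $K$-module $\mathfrak r^+$ is simple. Its non-empty closed $K$-stable subsets form a chain of irreducible cones $\{0\}=X_0\subsetneq\dots\subsetneq X_\ell=\mathfrak r^+$, where $X_k$ consists of the elements of rank at most $k$. One has $X_k+X_1\subseteq X_{k+1}$ for $k<\ell$.

**(2.2)** ([Sc]; see also [FK, J3].) Let $\gamma_1=\alpha_1,\gamma_2,\dots,\gamma_\ell$ be Harish-Chandra's strongly orthogonal roots. If $-\sum c_i\gamma_i$ is $\mathfrak m$-dominant, then $c_1\ge\dots\ge c_\ell$. One has $A=\bigoplus P_{\mathbf m}$, where $P_{\mathbf m}$ is simple, of degree $|\mathbf m|$ and of highest weight $-\sum m_i\gamma_i$. There are polynomials $f_1,\dots,f_\ell$ such that
$$f^{\mathbf m}=f_1^{m_1-m_2}f_2^{m_2-m_3}\cdots f_\ell^{m_\ell}$$
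is a highest weight vector of $P_{\mathbf m}$. The ideal of $X_{j-1}$ is $I_{j,1}$.

**(2.3)** For $\nu\in\mathbb C$, identify $N(\nu)=U\otimes_{U(\mathfrak p)}\mathbb C_{-\nu\varpi}$ with $A$, and write $\psi_\nu:U\to\mathcal D(A)$ for the action. Let $q_\nu(\mathbf m)$ be the order of vanishing at $z=\nu$ of
$$\prod_{i=1}^{\ell}\ \prod_{k=0}^{m_i-1}\bigl(z-(i-1)a/2+k\bigr).$$
Then the subspaces $\bigoplus_{q_\nu(\mathbf m)\ge b}P_{\mathbf m}$, for $b=0,1,\dots$, form a composition series of $N(\nu)$. This is [FK, Theorem 5.3], which is stated there for the dual module.

Every $M\in\mathcal O^{\mathfrak p}$ is generated over $A$ by a finite dimensional $\mathfrak p$-submodule, and is graded by the action of the centre of $\mathfrak m$. The action of $[\mathfrak m,\mathfrak m]$ integrates to a connected group. Hence the associated primes of $M$ are $K$-stable, and so are ideals of varieties $X_k$. Finally, $\operatorname{GKdim}M=\dim\operatorname{Supp}M$, with $\operatorname{GKdim}0=-\infty$.

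## 3. Differential operators and symmetries

Here we decide when a homogeneous constant coefficient system has only finitely many independent symmetries of each order. No Lie theory is involved.

Let $M$ be an $A$-module generated by a finite dimensional subspace $V$, and put $M_s=A_{\le s}V$. Make $\operatorname{End}_{\mathbb C}M$ into an $A$-module by $x_i*\theta=x_i\theta-\theta x_i$. Then $\mathcal D(M)$ consists of the elements killed by a power of $(x_1,\dots,x_n)$. For every $\theta\in\operatorname{End}_{\mathbb C}M$, Taylor's formula gives
$$\theta(bv)=\sum_\beta\frac{(-1)^{|\beta|}}{\beta!}\,\frac{\partial^\beta b}{\partial x^\beta}\,(x^\beta*\theta)(v)\qquad(b\in A,\ v\in V).\tag{3.1}$$
Set
$$H_s=\{\theta\in\operatorname{End}_{\mathbb C}M:\ (b*\theta)(V)\subseteq M_s\text{ for all }b\in A\},\qquad F_s=H_s\cap\mathcal D(M).$$
Clearly $\mathcal D(M)=\bigcup F_s$. We call $M$ *symmetry-finite* if every $F_s$ is finite dimensional. By (3.1), changing $V$ shifts the filtration by a bounded amount, so this notion does not depend on $V$. By an *associated variety* of $M$ we mean the zero set of an associated prime.

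**Proposition 3.2.** *A finitely generated graded module $M$ is symmetry-finite if and only if no associated variety of $M$ is contained in $\xi+\operatorname{Supp}M$ for a vector $\xi\ne0$. In this case $H_s=F_s$ for all $s$.*

*Proof.* Take $V$ graded. We first show that $H_s$ is the linear dual of a finitely generated graded $A$-module.

Given a linear map $\phi:A\to\operatorname{Hom}(V,M_s)$, define $\theta_\phi:A\otimes V\to M$ by the right side of (3.1), with $\phi(x^\beta)$ in place of $x^\beta*\theta$. Then $x_i*\theta_\phi$ is the map attached to $b\mapsto\phi(x_ib)$. Thus $H_s$ is identified with the submodule of
$$\operatorname{Hom}\bigl(A,\operatorname{Hom}(V,M_s)\bigr)=(A\otimes V\otimes M_s^*)^*$$
consisting of those $\phi$ for which $\theta_\phi$ kills the kernel of $A\otimes V\to M$. Each homogeneous element of that kernel imposes linear conditions on finitely many of the $\phi(x^\beta)$. These conditions say that $\phi$ vanishes on certain homogeneous elements of $A\otimes V\otimes M_s^*$. The span $T$ of all such elements is a submodule, because its annihilator $H_s$ is one. Hence $H_s=Q_s^*$, where $Q_s=(A\otimes V\otimes M_s^*)/T$.

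A point $\xi$ lies in $\operatorname{Supp}Q_s$ exactly when $H_s$ contains some $\theta\ne0$ with $x_i*\theta=\xi_i\theta$ for all $i$. Any such eigenvector in $\operatorname{End}_{\mathbb C}M$ belongs to $H_s$ for large $s$. The eigenvector equation reads $x_i\theta=\theta(x_i+\xi_i)$. It says that $\theta\in\operatorname{Hom}_A(M^\xi,M)$, where $M^\xi$ is the translate of $M$ with support $\xi+\operatorname{Supp}M$. Now
$$\operatorname{Ass}\operatorname{Hom}_A(M^\xi,M)=\operatorname{Supp}M^\xi\cap\operatorname{Ass}M.$$
So the condition in the proposition holds if and only if $\operatorname{Supp}Q_s\subseteq\{0\}$ for all $s$.

If it holds, then $H_s$ is finite dimensional and the $x_i$ act nilpotently on it, whence $H_s=F_s$. If it fails, then some $Q_s$ is infinite dimensional. So is its graded dual, which is contained in $F_s$. ∎

The first assertion of the next lemma is a form of the Fourier transform argument of [LS, §8].

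**Lemma 3.3.** *Let $M=M_\Theta$, and let $V$ be spanned by the standard generators. Then $\mathscr S(\Theta)\cong\mathcal D(M)^{\rm op}$, and the symmetries of order at most $s$ correspond to $F_s$.*

*If $M$ is graded and symmetry-finite, then every symmetry with smooth coefficients on a connected open set $\Omega\subseteq\mathbb R^n$ is equivalent to one with polynomial coefficients.*

*Proof.* Let $\mathcal E$ be $\mathbb C[z]$ or $C^\infty(\Omega)$, and let $\mathcal D_{\mathcal E}=\mathcal E\otimes A$ be the ring of operators with coefficients in $\mathcal E$. Right multiplication identifies the algebra of symmetries with the opposite of the endomorphism ring of $\mathcal D_{\mathcal E}\otimes_AM=\mathcal E\otimes M$. On this module $x_i$ acts as $\partial/\partial z_i\otimes1+1\otimes x_i$. An endomorphism is therefore a linear map $\Phi:M\to\mathcal E\otimes M$ whose values $\Phi(z)\in\operatorname{End}_{\mathbb C}M$ satisfy
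$$\partial\Phi/\partial z_i=-x_i*\Phi(z).$$
Each derivative of $\Phi$ is again an endomorphism, and so vanishes if it vanishes on $V$.

When $\mathcal E=\mathbb C[z]$, it follows that $\Phi\mapsto\Phi(0)$ is an algebra isomorphism onto $\mathcal D(M)$, with inverse $\theta\mapsto\exp(-\sum z_ix_i)*\theta$. The symmetry has a representative of order at most $s$ exactly when $\Phi(V)\subseteq\mathcal E\otimes M_s$, that is, when $\Phi(0)\in F_s$.

When $\mathcal E=C^\infty(\Omega)$, choose $s$ with $\Phi(V)\subseteq\mathcal E\otimes M_s$. Differentiation shows that $\Phi(z)\in H_s$ for every $z$. By Proposition 3.2, a fixed power of $(x_1,\dots,x_n)$ kills $H_s$. Hence all high derivatives of $\Phi$ vanish, and $\Phi$ is polynomial. ∎

We also need the module version of an observation of Musson [Mu].

**Lemma 3.4.** *Suppose that $\operatorname{Ass}M=\{\mathfrak q\}$, and let $e(M)$ be the length of $M_{\mathfrak q}$. Then $\mathcal D(M)$ is a prime Goldie ring of Goldie rank $e(M)$. Every non-zero $\mathcal D(M)$-submodule $N\subseteq M$ satisfies $N_{\mathfrak q}=M_{\mathfrak q}$.*

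*Proof.* The elements of $A\smallsetminus\mathfrak q$ act injectively on $M$ and locally ad-nilpotently on $\mathcal D(M)$. They therefore form an Ore set of regular elements, and the localisation is $\mathcal D(M_{\mathfrak q})$.

The artinian local ring $A_{\mathfrak q}/\operatorname{ann}M_{\mathfrak q}$ is the sum of a coefficient field $\kappa\supseteq\mathbb C$ and a nilpotent ideal. So an operator on $M_{\mathfrak q}$ is differential over this ring if and only if it is differential over $\kappa$. Thus $\mathcal D(M_{\mathfrak q})$ is the ring of $e(M)\times e(M)$ matrices over the noetherian domain $\mathcal D(\kappa)$, and $M_{\mathfrak q}\cong\kappa^{e(M)}$ is a simple module over it. Both assertions follow. ∎

## 4. Modules of $\mathfrak g$-finite vectors

We now apply Proposition 3.2 to $M\in\mathcal O^{\mathfrak p}$. Together with Lemma 3.3, this proves Theorem 1.3. Since $\mathfrak r^-$ acts nilpotently on finite dimensional $\mathfrak g$-modules, we always have
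$$U/\operatorname{ann}M\ \subseteq\ \mathcal L(M,M)\ \subseteq\ \mathcal D(M).$$

**Theorem 4.1.** *For $0\ne M\in\mathcal O^{\mathfrak p}$, the following are equivalent:*

- *(i) $M$ is symmetry-finite;*
- *(ii) $M$ is torsion and unmixed;*
- *(iii) $\mathcal D(M)=\mathcal L(M,M)$.*

*When they hold, $\mathcal D(M)$ is finitely generated over $U$ on each side, and is a prime noetherian ring of Goldie rank $e(M)$.*

*Proof.* Let $\operatorname{Supp}M=X_k$. If $k=\ell$, then $X_k$ is stable under all translations. If $M$ has an associated variety $X_{k'}$ with $k'<k$, then $X_{k'}\subseteq\xi+X_k$ for all $\xi\in X_1$, by (2.1). Hence (i) implies (ii), by Proposition 3.2.

Assume (ii). If $X_k\subseteq\xi+X_k$, then equality holds by irreducibility. The vectors $\xi$ with this property form a $K$-stable linear subspace of $\mathfrak r^+$, and it is contained in $X_k\ne\mathfrak r^+$. This subspace is zero since $\mathfrak r^+$ is simple. So (i) holds.

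To compare (i) and (iii), choose $V$ to be $\mathfrak p$-stable. Since $[\mathfrak m,\mathfrak r^-]\subseteq\mathfrak r^-$ and $[\mathfrak r^+,\mathfrak r^-]\subseteq\mathfrak m$, each $M_s$ is $\mathfrak p$-stable. Hence $\{\theta:\theta(V)\subseteq M_s\}$ is stable under $\operatorname{ad}\mathfrak p$. As $U=U(\mathfrak p)A$, we obtain
$$H_s=\{\theta:\ (\operatorname{ad}(u)\theta)(V)\subseteq M_s\text{ for all }u\in U\}.$$
Thus $H_s$ and $F_s$ are stable under $\operatorname{ad}\mathfrak g$, and (i) implies (iii).

Conversely, if (iii) holds then $F_s$ is a direct sum of finite dimensional simple modules. Its $\mathfrak r^-$-invariants are $A$-linear maps, so they embed in $\operatorname{Hom}(V,M_s)$. There are therefore only finitely many summands, which gives (i).

Finally, $\mathcal L(M,M)$ is a Harish-Chandra bimodule, finitely generated on each side [Ja, Kapitel 6]. The remaining assertions follow from Lemma 3.4. ∎

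**Lemma 4.2.** *Let $M\in\mathcal O^{\mathfrak p}$ be quasi-simple with socle $Z$. Then $M$ is unmixed, and restriction gives an embedding $\mathcal L(M,M)\hookrightarrow\mathcal L(Z,Z)$. In particular $\operatorname{ann}M=\operatorname{ann}Z$ is primitive.*

*Proof.* The elements of $M$ supported on a given proper closed subset of $\operatorname{Supp}M$ form a $\mathcal D(M)$-submodule, and hence a $\mathfrak g$-submodule. It cannot contain $Z$, so it is zero. Thus $M$ is unmixed.

Let $E\subseteq\mathcal L(M,M)$ be a finite dimensional $\operatorname{ad}\mathfrak g$-submodule. Evaluation gives a $\mathfrak g$-map $Z\to E^*\otimes M/Z$. This is zero by comparison of GK-dimensions, so $E$ preserves $Z$. If $E$ kills $Z$, then the image of $E\otimes M/Z\to M$ is too small to contain $Z$. That image is then zero, and so $E=0$. ∎

## 5. The $\mathfrak g$-module structure of $R_{j,r}$

In this section we read off from (2.3) the list of scalar invariant systems. Put
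$$\nu(j,r)=(j-1)a/2-r+1.$$

**Proposition 5.1.** *The non-zero proper submodules of $N(\nu)$ are the $I_{j,r}$ with $\nu(j,r)=\nu$. They form a chain, decreasing as $j$ increases. The module $R_{j,r}$ has support $X_{j-1}$, and is torsion and quasi-simple.*

*Proof.* List the solutions of $\nu(j,r)=\nu$ as $(j_1,r_1),\dots,(j_c,r_c)$, with both coordinates increasing. Then $q_\nu(\mathbf m)$ is the number of $b$ with $m_{j_b}\ge r_b$. This inequality for one $b$ implies it for all smaller $b$. So the series (2.3) is
$$A\supset I_{j_1,r_1}\supset\dots\supset I_{j_c,r_c}\supset0.$$

A submodule $N\ne0$ is an ideal and a sum of spaces $P_{\mathbf m}$. Choose $P_{\mathbf m}\subseteq N$ with $b=q_\nu(\mathbf m)$ minimal. For $b<b'\le c$, the element $f^{\mathbf m}f_{j_{b'}}^{\,r_{b'}}\in N$ equals $f^{\mathbf m'}$ for a partition with $q_\nu(\mathbf m')=b'$. Hence $N$ contributes to every factor of the series from the $b$-th onwards. Since those factors are simple, $N$ is the $b$-th term.

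The radical of $I_{j,r}$ is $K$-stable, lies in $I_{j,1}$, and contains every $f^{\mathbf m}$ with $m_j\ge1$. It therefore equals $I_{j,1}$. Thus $R_{j,r}$ is uniserial with support $X_{j-1}$, and its proper factors have smaller support. ∎

## 6. Differential operators and primitive factor rings of $U(\mathfrak g)$

The aim of this section is to prove Theorem 1.1. A Chevalley anti-involution of $U$ preserves every primitive ideal $J$ [Ja, 5.2], so $U/J\cong(U/J)^{\rm op}$. By Lemma 3.3 it therefore suffices to study $\mathcal D(R)$, where $R=R_{j,r}$. We take $V=\mathbb C\cdot1$ and write $Z$ for the socle of $R$.

**Theorem 6.1.** *One has $U/J_{j,r}=\mathcal D(R)=\mathcal L(Z,Z)$. This is a primitive noetherian maximal order of Goldie rank $e(R)$, and*
$$F_s\cong\bigoplus_{m_j<r,\ |\mathbf m|\le s}E_{\mathbf m}.$$

*Proof.* By Proposition 5.1, Lemma 4.2 and Theorem 4.1, the ideal $J_{j,r}$ is primitive and $\mathcal D(R)=\mathcal L(R,R)$ has Goldie rank $e(R)$.

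A locally finite $\mathfrak g$-module is generated by its $\mathfrak r^-$-invariants. Here, as in [LS, §5], these invariants are $\operatorname{End}_A(R)=R$, which lies in the image of $U$. Hence $\mathcal D(R)=U/J_{j,r}$. Likewise the $\mathfrak r^-$-invariants of $F_s$ are the elements of $R$ of degree at most $s$, and (2.2) gives the decomposition of $F_s$.

It remains to show that $\mathcal L(Z,Z)=U/J_{j,r}$, because $\mathcal L(Z,Z)$ is a maximal order for simple $Z$ [JS, Corollary 2.10]. If $j=1$ then $Z=R$, so let $j\ge2$ and put $u=f_{j-1}^{\,r}$. By Proposition 5.1, $u\in Z$. It is a non-zero-divisor of $R$, since $R$ is unmixed and $u\notin I_{j,1}$.

The $\mathfrak g$-module $\mathcal L(Z,Z)$ is generated by its $A$-linear elements $\phi\ne0$ that are $\mathfrak m$-highest weight vectors. For such an element, $u\phi(z)=z\phi(u)$ for all $z\in Z$. So $\phi(u)$ is a non-zero highest weight vector, and after scaling $\phi(u)=f^{\mathbf m}$. The weight of $\phi$ is then $-\sum c_i\gamma_i$, where $c_i=m_i-r$ for $i<j$ and $c_i=m_i$ for $i\ge j$. This weight is $\mathfrak m$-dominant and $c_\ell\ge0$, so $\mathbf c$ is a partition by (2.2). Thus $\phi$ is multiplication by $f^{\mathbf c}$, and lies in the image of $U$. ∎

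**Remark 6.2.** If $I_{\ell,1}$ is principal, then $I_{\ell,r}=f_\ell^rA$ and the Goldie rank is $r$. This covers the determinants, the Pfaffian and the cubic.

We turn to the ideals. For powers of the Laplacian, Joung and Mkrtchyan [JM] detect the extra ideal by means of a trace form. A trace form also enters the next proof.

**Proposition 6.3.** *Let $\nu\le(\ell-1)a/2$ be real. Then $\mathfrak a\mapsto\mathfrak a\cap A$ is a lattice isomorphism from the ideals of $\psi_\nu(U)$ to the submodules of $N(\nu)$.*

*Proof.* An ideal $\mathfrak a$ is generated under $\operatorname{ad}\mathfrak g$ by its $\mathfrak r^-$-invariants $\mathfrak a\cap A$. A submodule $I$ is the intersection of $A$ with the annihilator of $N(\nu)/I$. So we need only prove that $\mathfrak a\cap A$ is a submodule. It is certainly stable under $\mathfrak r^-$ and $\mathfrak m$.

Suppose then that $P_{\mathbf m}\subseteq\mathfrak a$ and $P_{\mathbf m'}\subseteq\psi_\nu(\mathfrak r^+)P_{\mathbf m}$. We must show that $P_{\mathbf m'}\subseteq\mathfrak a$. Put $k=|\mathbf m|=|\mathbf m'|+1$.

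Let $\pi$ be the first projection in $U=U^{\mathfrak r^-}\oplus[\mathfrak r^+,U]$. It is $\mathfrak m$-equivariant, and it preserves the standard filtration and every ideal. For $t\in\mathbb C$, define
$$b_t:P_{\mathbf m}\otimes\mathfrak r^+\to P_{\mathbf m'}$$
by sending $f\otimes y$ to the $P_{\mathbf m'}$-component of $\psi_t(\pi(fy))\in A$. The elements $\psi_\nu(\pi(fy))$ lie in $\mathfrak a\cap A$, so it suffices to prove that $b_\nu\ne0$. We do this in four steps.

*Step 1: $b_t$ is a polynomial in $t$ of degree at most two.* The element $\pi(fy)$ has filtration degree at most $k+1$. It has degree $k-1$ for the grading in which $\mathfrak r^{\mp}$ has degree $\pm1$. By the PBW theorem it lies in $A_{k-1}U_{\le2}(\mathfrak m)+U\mathfrak r^+$. Now apply it to $1\in N(t)$.

*Step 2: $b_t=b_{g-t}$.* Let $S$ be the antipode of $U$. Let $\iota$ be the anti-automorphism of $\mathcal D(A)$ that sends $x_i$ to $-x_i$ and fixes $\partial/\partial x_i$. In the representation $\iota\psi_tS$, the algebra $\mathfrak r^-$ acts by multiplication and $\mathfrak r^+$ kills $1$. An element $h\in\mathfrak m$ acts on $1$ by
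$$\operatorname{tr}(\operatorname{ad}h|\mathfrak r^-)+t\varpi(h)=-(g-t)\varpi(h).$$
Hence $\iota\psi_tS=\psi_{g-t}$. Now $S$ commutes with $\pi$, and $\pi(yf)=\pi(fy)$. So $S\pi(fy)=(-1)^{k+1}\pi(fy)$. Since $\iota$ acts on $A_{k-1}$ by $(-1)^{k-1}$, the claim follows.

*Step 3: two zeros of $b_t$.* Choose $i$ with $m'_i<m_i$, and set $t_0=\nu(i,m_i)$. The submodule $I=I_{i,m_i}$ of $N(t_0)$ contains $P_{\mathbf m}$ but not $P_{\mathbf m'}$. In particular $\nu\ne t_0$. The annihilator of $N(t_0)/I$ contains $f$, and hence contains $\pi(fy)$. Therefore $b_{t_0}=0$, and $b_{g-t_0}=0$ by Step 2. Since $\nu$ and $t_0$ are both less than $g/2$, the three numbers $\nu$, $t_0$, $g-t_0$ are distinct.

*Step 4: $b_t$ is not identically zero.* Take a large integer $c$. The finite dimensional factor $E=R_{1,c+1}$ of $N(-c)$ contains $P_{\mathbf m}$ and $P_{\mathbf m'}$. Since $\psi_t$ depends polynomially on $t$, we may assume that $P_{\mathbf m'}\subseteq\psi_{-c}(\mathfrak r^+)P_{\mathbf m}$. Give $E$ an inner product invariant under the compact form, so that taking adjoints exchanges $\mathfrak r^+$ and $\mathfrak r^-$. It follows that $P_{\mathbf m}\subseteq P_{\mathbf m'}\mathfrak r^-$.

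On $\operatorname{End}E$ use the inner product $(u,v)=\operatorname{tr}(uv^*)$. Distinct $\mathfrak m$-types are orthogonal. For $f'\in P_{\mathbf m'}$, the adjoint of $f'$ commutes with $\mathfrak r^+$, so $f'$ is orthogonal to $[\mathfrak r^+,\operatorname{End}E]$. Consequently
$$\bigl(b_{-c}(f\otimes y),f'\bigr)=(fy,f')=(f,f'y^*).$$
The span of the elements $f'y^*$ contains $P_{\mathbf m}$. So the right side is not always zero, and $b_{-c}\ne0$.

By Steps 1, 3 and 4, the only zeros of $b_t$ are $t_0$ and $g-t_0$. Hence $b_\nu\ne0$. ∎

**Corollary 6.4.** *The proper ideals of $\mathcal D(R_{j,r})$ are the $J_{i,r'}/J_{j,r}$ with $i\le j$ and $\nu(i,r')=\nu(j,r)$. They form a chain of primitive ideals, with factor rings $\mathcal D(R_{i,r'})$.*

*Proof.* Combine Propositions 5.1 and 6.3 with Theorem 6.1. ∎

## 7. Systems on vector bundles

In this section we prove Theorem 1.4. By Theorem 4.1, what remains is to compare $U/\operatorname{ann}M$ with $\mathcal L(M,M)$. This is Kostant's problem.

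We use the following results of Losev [Lo, §1.2 and Theorem 1.3.1]. Let $\mathbf O$ be a nilpotent orbit, $\mathcal W$ its W-algebra and $Q$ its reductive centraliser.

- There is an exact functor $B\mapsto B_\dagger$ from Harish-Chandra bimodules supported on $\overline{\mathbf O}$ to finite dimensional $Q$-equivariant $\mathcal W$-bimodules. It is compatible with left and right annihilators.
- It kills the bimodules supported on $\overline{\mathbf O}\smallsetminus\mathbf O$, and is fully faithful on the quotient category by them.
- If $J$ is primitive with variety $\overline{\mathbf O}$, then $(U/J)_\dagger=\mathcal W/J_\dagger$, and $J_\dagger$ is the intersection of one $Q/Q^\circ$-orbit of maximal ideals.

The action of $Q$ on $B_\dagger$ is induced by the adjoint action on $B$. Its differential is the adjoint action of $\operatorname{Lie}Q\subset\mathcal W$. The bimodules below have weights in the root lattice, so we may take $Q\subset G$.

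**Theorem 7.1.** *Let $0\ne M\in\mathcal O^{\mathfrak p}$ have support $X_k$. Put $J=\operatorname{ann}M$ and $\overline U=U/J$.*

1. *If $\overline U=\mathcal D(M)$, then $M$ is torsion and quasi-simple.*
2. *Let $M$ be torsion and quasi-simple with socle $Z$. If $\mathfrak g=\mathfrak{sp}(2\ell)$, assume that $k$ is odd or zero. Then $\operatorname{GKdim}\mathcal D(M)/\overline U<\operatorname{GKdim}\overline U$.*
3. *If in addition $k\le1$ or $J$ is maximal, then $\overline U=\mathcal D(M)=\mathcal L(Z,Z)$, and this ring is a maximal order.*

*Proof.* (1) By Theorem 4.1, $M$ is torsion and unmixed, say with prime $\mathfrak q$. Every $\mathfrak g$-submodule $N\ne0$ is stable under $\mathcal D(M)$, so $N_{\mathfrak q}=M_{\mathfrak q}$ by Lemma 3.4. Hence any two such submodules meet, and $M/N$ has smaller support than $M$.

(2) Put $B=\mathcal L(Z,Z)$. By Theorem 4.1 and Lemma 4.2, $\overline U\subseteq\mathcal D(M)\subseteq B$. If $k=0$, then $\overline U=B$ by Burnside's theorem, so let $k\ge1$.

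The variety of $J$ is $\overline{G\cdot X_k}$ [J1], which is the closure of an orbit $\mathbf O$. For $k=1$ this is the minimal orbit. For $2\le k<\ell$ it has Jordan type $(2^k,1,\dots,1)$ in $\mathfrak{sl}$ and $\mathfrak{sp}$, Jordan type $(2^{2k},1,\dots,1)$ in $\mathfrak{so}(2p)$, and label $2A_1$ in $E_7$. Under our hypothesis, $Q\subset G$ is connected in every case [CM, §§6.1 and 8.4]. In the symplectic case, note that $Q=(O(k)\times Sp(2\ell-2k))/\{\pm1\}$.

Therefore $\overline U_\dagger$ is a matrix algebra. The bimodule $B_\dagger$ is a direct sum of, say, $c$ copies of it, and all bimodule maps between these are $Q$-equivariant. By full faithfulness, $c$ is the dimension of $\operatorname{Hom}(\overline U,B)$ in the quotient category. We claim that $c=1$.

A non-zero ideal of $\overline U$ kills no non-zero vector of $Z$. A sub-bimodule of $B$ of smaller GK-dimension has non-zero left annihilator in $\overline U$, and must therefore be zero. Hence any morphism $\overline U\to B$ in the quotient category is represented by a bimodule map $\phi:\mathfrak a\to B$, where $\mathfrak a$ is a non-zero ideal of $\overline U$.

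Define an endomorphism of $Z=\mathfrak aZ$ by $\sum u_iz_i\mapsto\sum\phi(u_i)z_i$. It is well defined: if $\sum u_iz_i=0$, then for every $u\in\mathfrak a$,
$$u\sum\phi(u_i)z_i=\phi(u)\sum u_iz_i=0.$$
It is $\mathfrak g$-linear, and so is a scalar. Thus $\phi$ is a multiple of the inclusion, and $c=1$. It follows that $C=B/\overline U$ is supported on $\overline{\mathbf O}\smallsetminus\mathbf O$, which proves (2).

(3) The left annihilator of $C$ in $\overline U$ is non-zero. So $C=0$ if $J$ is maximal.

If $k=1$, then $\overline{\mathbf O}\smallsetminus\mathbf O=\{0\}$ and $C$ is finite dimensional. The algebra $\overline U$ has a central character, and hence has at most one finite dimensional simple module $E$. If $C\ne0$, it is therefore a sum of copies of $\operatorname{End}E$, and contains a non-zero $\operatorname{ad}\mathfrak g$-invariant. This invariant lifts to $B^{\mathfrak g}=\operatorname{End}_{\mathfrak g}Z=\mathbb C\subseteq\overline U$, a contradiction. The last assertion is again [JS, Corollary 2.10]. ∎

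When $\ell\le2$, every torsion module has $k\le1$, so Theorem 1.4(1) follows. In the next result, the simply laced argument uses Kåhrström's obstruction to Kostant's problem (see [KMM]). In type $A$ the failure of Kostant's problem for our module is a case of [MMM].

**Theorem 7.2.** *If $\ell\ge3$, there is a simple torsion module $M\in\mathcal O^{\mathfrak p}$ for which $U\to\mathcal D(M)$ is not onto.*

*Proof.* Suppose first that $\mathfrak g=\mathfrak{sp}(2\ell)$. In the oscillator representation of the dual pair $(Sp(2\ell),O(2))$, the algebra $\mathfrak g$ acts by differential operators on $\mathbb C[u_1,\dots,u_\ell,v_1,\dots,v_\ell]$, and $\mathfrak r^-$ is spanned by the $u_iv_j+u_jv_i$. Let $M$ be the span of the monomials with $\deg_u-\deg_v=1$. It is a simple object of $\mathcal O^{\mathfrak p}$ by Howe duality [Ho]. It is torsion because the matrix $(u_iv_j+u_jv_i)$ has rank $2<\ell$.

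Define $\theta\in\operatorname{End}_A(M)$ by $(\theta f)(u,v)=u_1^2f(v,u)$. Multiplication by $\omega=u_1v_2-u_2v_1$ preserves $M$ and anticommutes with $\theta$. So $(\operatorname{ad}\omega)^i\theta=(2\omega)^i\theta\ne0$ for all $i$. On the other hand, every element of $U$ acts by a differential operator in $u,v$, and is killed by a power of $\operatorname{ad}\omega$. Hence $\theta$ does not come from $U$.

In the remaining cases $\mathfrak g$ is simply laced. Follow the Dynkin diagram from $\alpha_1$ along a path $\alpha_1,\dots,\alpha_c=\beta$ to the first vertex having two further neighbours, $\sigma$ and $\tau$. Thus $c=1,2,4$ in types $A$, $D$, $E_7$ respectively. Write $L_y=L(y\cdot0)$ for the simple modules in the principal block, and put
$$w=s_{\alpha_1}\cdots s_{\alpha_c}s_\sigma s_\tau,\qquad M=L_w.$$
The positive roots pairing negatively with $w\rho$ are
$$\alpha_1,\quad\alpha_1+\alpha_2,\quad\dots,\quad\eta=\alpha_1+\dots+\alpha_c,\quad\eta+\sigma,\quad\eta+\tau.$$
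They all belong to $\mathfrak r^+$, so $M\in\mathcal O^{\mathfrak p}$. We now use [BHXZ, Theorem 1.2(a)]:

**(7.3)** *Let $\mathfrak g$ be simply laced, $\lambda$ integral and $L(\lambda)\in\mathcal O^{\mathfrak p}$. Then $\operatorname{Supp}L(\lambda)=X_k$, where $k$ is the largest size of an antichain of roots $\gamma$ of $\mathfrak r^+$ with $\langle\lambda+\rho,\gamma^\vee\rangle\le0$.*

It shows that $M$ has support $X_2$, and so is torsion.

Let $T$ be translation onto the $\beta$-wall, and let $\vartheta_\sigma$ be translation through the $\sigma$-wall. Recall that $TL_y$ is simple if $ys_\beta<y$, and is zero otherwise. Since $ws_\sigma<w$, the Kazhdan–Lusztig theorem gives
$$[\vartheta_\sigma L_w]=2[L_w]+[L_{ws_\sigma}]+\sum_{y>w,\ ys_\sigma>y}\mu(w,y)[L_y].$$
The roots $w(\beta)$, $ws_\sigma(\beta)$ and $ws_\beta(\sigma)$ are positive, because each involves $\tau$ with coefficient $1$. So $T$ kills the first two terms, and $y=ws_\beta$ occurs in the sum with $\mu(w,y)=1$. By [KL, §2.3], no other $y$ with $ys_\beta<y$ contributes. The same argument applies to $\tau$, and hence
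$$T\vartheta_\sigma M\ \cong\ TL_{ws_\beta}\ \cong\ T\vartheta_\tau M\ \ne\ 0.\tag{7.4}$$

Let $\Delta(0)$ be the dominant Verma module, and let $\lambda$ be the dominant weight on the wall that defines $T$. The module $T\vartheta_\sigma\Delta(0)$ is projective, with Verma factors $\Delta(\lambda)$ and $\Delta(s_\sigma\cdot\lambda)$. It is therefore the projective cover of $L(s_\sigma\cdot\lambda)$. Thus $T\vartheta_\sigma\Delta(0)$ and $T\vartheta_\tau\Delta(0)$ are indecomposable and not isomorphic.

Put $U_0=U/\operatorname{ann}\Delta(0)$. On $U_0$-modules, $T\vartheta_\sigma\oplus T\vartheta_\tau$ is a summand of $E\otimes-$ for some finite dimensional $E$. The endomorphism algebra of the latter functor is $\Lambda=(\operatorname{End}E\otimes U_0)^{\mathfrak g}$, and evaluation identifies $\Lambda$ with $\operatorname{End}_{\mathfrak g}(E\otimes\Delta(0))$ [BG, §3.5].

Suppose that $U_0\to\mathcal L(M,M)$ is onto. Then $\Lambda$ maps onto
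$$(\operatorname{End}E\otimes\mathcal L(M,M))^{\mathfrak g}=\operatorname{End}_{\mathfrak g}(E\otimes M).$$
So the isomorphism (7.4) and its inverse lift to natural transformations $T\vartheta_\sigma\to T\vartheta_\tau\to T\vartheta_\sigma$. Their composite is nilpotent on $\Delta(0)$, since there it factors through a non-isomorphic indecomposable module. It is therefore nilpotent in $\Lambda$. But it is the identity on $T\vartheta_\sigma M\ne0$, a contradiction. ∎

**Remark 7.5.** For $\ell\ge3$ we do not list all the non-scalar modules with $2\le k<\ell$ for which $U\to\mathcal D(M)$ is onto. Theorems 4.1 and 7.1 are what we prove about these modules in general.

## 8. Higher symmetries of conformally invariant operators

We now prove Theorem 1.5. Let $\mathfrak g=\mathfrak{so}(n+2)$, and write $N_\lambda$ for the generalised Verma module with $\mathfrak m$-dominant highest weight $\lambda$. By Lemma 3.3 and Theorem 7.1, it is enough to prove the following.

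**Proposition 8.1.** *If the cokernel $M$ of a $\mathfrak g$-map $\phi:N_\mu\to N_\lambda$ is non-zero and torsion, then $M$ is quasi-simple.*

*Proof.* Write $\lambda+\rho=(t,t_1,\dots,t_m)$ in the usual coordinates, where $m=\lfloor n/2\rfloor$ and $t$ corresponds to the centre of $\mathfrak m$. The module $N_\lambda$ contains $L(\lambda)$ once. Its other composition factors are modules $L(\lambda')$, where $\lambda'$ is $\mathfrak m$-dominant and linked to $\lambda$, and $\lambda'+\rho$ has first coordinate $t'<t$.

Suppose that $\lambda$ is non-integral or that $\lambda+\rho$ is singular. In the first case, the integral Weyl group can change $t$ only by a sign. In the second case, $\mathfrak m$-regularity forces $|t'|=|t|$. So in both cases $t'=-t\ne0$, and this determines $\lambda'$. (For even $n$, use the invariance of the product of the coordinates.) Then $N_{\lambda'}$ has no lower composition factor, so $L(\lambda')=N_{\lambda'}$ is not torsion. Hence $M$ is simple.

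Suppose now that $\lambda+\rho$ is regular and integral. Translation equivalences preserve generalised Verma modules and GK-dimension, so we may assume that the central character is trivial. The generalised Verma modules are then the $C_i=A\otimes\bigwedge^i\mathfrak r^-$ for $0\le i\le n$, except that $C_{n/2}$ splits into two when $n$ is even. The Koszul differentials $\delta:C_i\to C_{i-1}$ are $\mathfrak g$-maps, non-zero on each summand.

We use the classification of conformally invariant operators on forms [BC, ES]: for $j>i$, a non-zero $\mathfrak g$-map $C_j\to C_i$ exists only if $j=i+1$, or if $n$ is even and $j=n-i$.

Let $\phi$ map a summand of $C_j$ to a summand of $C_i$, so that $j>i$. If $i=0$, then $M$ is a proper factor of $N(0)$, and Proposition 5.1 applies. If $i\ge1$, then $\delta\phi\ne0$, because $M$ is torsion and $C_{i-1}$ is torsion-free. So both $(j,i)$ and $(j,i-1)$ are on the list. This forces $j=n-i+1=i+1$, that is, $i=n/2$.

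In that case the other composition factors of $N_\lambda$ are heads of modules $C_{i'}$ with $i'>n/2$. For these, the set of roots in (7.3) is a lower set with $i'$ elements. It therefore contains the two incomparable roots of $\mathfrak r^+$, and the factor is not torsion. Hence $M$ is simple. ∎

**Example 8.2.** Suppose that $\Theta$ is as in Theorem 1.5, has order $s$, and acts between two bundles of the same rank $d$. The determinant of its symbol is $\mathfrak{so}(n)$-invariant, so it is a multiple of $\Box^{sd/2}$. Hence $\mathscr S(\Theta)$ has Goldie rank $e(M_\Theta)=sd/2$. This applies to all odd powers of the Dirac operator, taken on half-spinors when $n$ is even. For $\Box^r$ it gives the value $r$ found in [LS].

## 9. The real case

Finally, we note that the isomorphisms descend to real forms. Let $\mathfrak g_{\mathbb R}$ be a real form of $\mathfrak g$ for which $\mathfrak r^\pm$ and $\mathfrak m$ are defined over $\mathbb R$.

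**Corollary 9.1.** *Each $I_{j,r}$ is defined over $\mathbb R$, and its real algebra of symmetries is a factor ring of $U(\mathfrak g_{\mathbb R})$. The same conclusion holds for an operator as in Theorem 1.5 whose module $M_\Theta$ is defined over $\mathbb R$. One may use either polynomial coefficients or smooth coefficients on a connected open set.*

*Proof.* The module $N(\nu(j,r))$ is defined over $\mathbb R$. Complex conjugation preserves its finite chain of submodules, and so fixes $I_{j,r}$.

If $M=M_{\mathbb R}\otimes\mathbb C$, then $\mathcal D(M)=\mathcal D(M_{\mathbb R})\otimes\mathbb C$. Hence $U(\mathfrak g_{\mathbb R})\to\mathcal D(M_{\mathbb R})$ is onto whenever its complexification is. Now use the antipode and Lemma 3.3, whose proof is valid over $\mathbb R$. ∎

For $\mathfrak g_{\mathbb R}=\mathfrak{so}(p+1,q+1)$ and $j=2$, this recovers the isomorphism of [LS, Theorem 1.1].
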